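\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{A short solution of the Dirichlet problem for maximal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Lap}{\Delta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang Li's theorem that smooth acausal boundary data span a unique maximal graph in $\R^{n,m}$, and that this graph maximizes volume. The a priori estimates up to second order follow from the maximum principle and two explicit barriers, after which linear Schauder theory suffices.
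\end{abstract}

\section{Introduction}

Equip $\R^{n,m}=\R^n_x\oplus\R^m_y$ with the bilinear form $\langle (x,y),(x',y')\rangle=x\cdot x'-y\cdot y'$, and fix a bounded domain $\Omega\subset\R^n$ with smooth boundary. The graph $\Sigma$ of a smooth map $u:\overline\Omega\to\R^m$ inherits the metric $g_{ij}=\delta_{ij}-u_i\cdot u_j$, where $u_i=\partial_iu$. We call $\Sigma$ a \textbf{spacelike graph} if $g$ is positive definite throughout $\overline\Omega$, and a \textbf{maximal graph} if in addition it has zero mean curvature. Maximal graphs with boundary values $\phi:\partial\Omega\to\R^m$ are the spacelike solutions of the \textbf{Dirichlet problem}
\begin{equation}\label{Dirichlet}
\begin{cases}
g^{ij}u_{ij}=0 & \text{in }\Omega,\\
u=\phi & \text{on }\partial\Omega.
\end{cases}
\end{equation}
We say that $\phi$ is \textbf{acausal} if, for some $0<\mu<1$,
\begin{equation}\label{acausal}
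|\phi(x)-\phi(x')|\le(1-\mu)|x-x'|,\quad \forall x,x'\in\partial\Omega .
\end{equation}

Our purpose is to give a simpler proof of the main theorem of \cite{Li}.

\begin{thm}\label{main}
Let $n,m\ge1$, let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, and let $\phi:\partial\Omega\to\R^m$ be smooth and acausal. Then \eqref{Dirichlet} has exactly one smooth spacelike solution $u:\overline\Omega\to\R^m$. Its graph has the largest volume among all spacelike graphs with boundary values $\phi$.
\end{thm}

The case $m=1$ goes back to Bartnik and Simon \cite{BartnikSimon}. In higher codimension, Thorpe \cite{Thorpe} treated convex domains with $C^2$-small data, and Li \cite{Li} proved the general statement. Lambert and Lotay \cite{LambertLotay} later used Li's barriers to obtain a version for mean curvature flow. We keep the continuity method of \cite{Li}, and simplify its ingredients as follows.

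\begin{itemize}
\item The \textbf{boundary gradient estimate} in \cite{BartnikSimon,Li} uses rotationally symmetric hypersurfaces close to a light cone whose vertex lies outside the domain. In \cite{Li} they are found by solving an ODE, their curvature is analysed, and they are fitted to the boundary data at two scales. We keep the exterior light cone, but subtract a single exponential from its defining quadratic. The barrier property then reduces to the Cauchy--Schwarz inequality.

\item The \textbf{higher regularity} in \cite{Li} passes through a $C^{1,\alpha}$-estimate. This combines the interior curvature estimate of Jost and Xin \cite{JostXin}, Krylov's boundary H\"older estimate, and an interpolation argument. We use none of these. Instead we bound the second derivatives directly, using Killing fields tangent to the boundary to first order.

\item One \textbf{comparison principle}, Lemma \ref{comparison}, gives the interior gradient bound, the boundary and interior curvature bounds, and the injectivity of the linearised operator. We need neither the Bochner formula nor the second variation formula.

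\item \textbf{Uniqueness} comes out of the continuity method itself, and the volume inequality needs no linking numbers.
\end{itemize}

Apart from calculus and basic functional analysis, we quote only the linear Schauder theory stated in Section \ref{continuity}. The sources of the ideas we borrow are indicated where they are used.

\begin{rmk}
In the introduction of \cite{Li}, acausality is phrased as $|\phi(x)-\phi(x')|<|x-x'|$ for distinct points, while the proof uses \eqref{acausal} (see \cite[Proposition 3.3]{Li}). By compactness, \eqref{acausal} is equivalent to this strict inequality together with the requirement that the graph of $\phi$ be spacelike. The boundary of a spacelike graph is spacelike, so this requirement is necessary for the conclusion of Theorem \ref{main}. It has to be understood as part of the hypothesis, as the example $\phi=\sin x_1$ on the unit circle shows.
\end{rmk}

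\begin{Notation}
Repeated indices are summed. We write $X=(x,u(x))$ for the position vector, $\Sigma^\circ$ for the interior of $\Sigma$, $D$ for the flat derivative, and $\norm{\cdot}$ for the Euclidean norm on $\R^{n+m}$. The normal bundle of a spacelike graph is negative definite. A vector $a$ splits into tangential and normal parts, whose lengths we measure with $\langle,\rangle$ and $-\langle,\rangle$ respectively. Thus
\begin{equation}\label{split}
\langle a,a\rangle=|a^\top|^2-|a^\perp|^2,\qquad\text{and in particular}\quad |w^\perp|\ge|w|\ \text{ for } w\in\R^m .
\end{equation}
The second fundamental form is $A(\partial_i,\partial_j)=(u_{ij})^\perp$, and $|A|$ denotes the maximum of $|A(v,v)|$ over unit tangent vectors $v$. The gradient, Laplacian and normal connection of $\Sigma$ are $\nabla$, $\Lap$ and $\nabla^\perp$. On a maximal graph $\Lap X=\Tr A=0$, so linear functions are harmonic and $\Lap=g^{ij}\partial_i\partial_j$. For $q\in\R^{n,m}$ we use, as in \cite{ChengYau}, the function $\rho_q=\langle X-q,X-q\rangle$. On a maximal graph it satisfies
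\begin{equation}\label{rho}
\nabla\rho_q=2(X-q)^\top,\qquad \Lap\rho_q=2n .
\end{equation}
\end{Notation}

\section{Volume of maximal graphs}

This Section proves the last assertion of Theorem \ref{main}.

\begin{thm}\label{volume}
(\textbf{Volume maximization}) If a maximal graph $\Sigma$ and a spacelike graph $\Sigma'$ have the same acausal boundary values, then $\Vol(\Sigma')\le\Vol(\Sigma)$.
\end{thm}

We first record an elementary fact (\emph{cf.} \cite[Lemma 2.2]{Li}).

\begin{lem}\label{separation}
Let $\Sigma$ be a spacelike graph with acausal boundary values, and let $q=(\xi,\eta)\in\R^{n,m}$.
\begin{enumerate}
\item[(i)] If $\xi\notin\Omega$ and $\rho_q\ge0$ on $\partial\Sigma$, then $\rho_q>0$ on $\Sigma^\circ$.
\item[(ii)] If $q\in\Sigma$, then $\rho_q>0$ on $\Sigma\setminus\{q\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $u$ strictly shortens every segment contained in $\overline\Omega$. Suppose that $\rho_q\ge0$ on $\partial\Sigma$, that $x\in\Omega$, and that the segment from $x$ to $\xi$ meets $\partial\Omega$, first at $x'$. Then
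\[
|u(x)-\eta|\le|u(x)-\phi(x')|+|\phi(x')-\eta|<|x-x'|+|x'-\xi|=|x-\xi| .
\]
This proves (i), and hence (ii) for $q\in\partial\Sigma$. Since $\rho_q(p)=\rho_p(q)$, it follows that $\rho_q>0$ on $\partial\Sigma$ for $q\in\Sigma^\circ$. The same inequality now gives (ii) for such $q$, the case of a segment inside $\Omega$ being immediate.
\end{proof}

The Jacobian bound below is the one in \cite{Li}. We apply it only on a contact set, as in the Alexandrov--Bakelman--Pucci method (\emph{cf.} \cite{Brendle}).

\begin{proof}
(Theorem \ref{volume}) Let $U$ be the set of $p\in\Sigma^\circ$ for which the affine plane $p+(T_p\Sigma)^\perp$ meets the interior of $\Sigma'$. This plane is negative definite, so the intersection is transverse, and by Lemma \ref{separation}(ii) it is a single point $\Phi(p)=p+\nu(p)$. By the implicit function theorem, $U$ is open and $\Phi$ is smooth.

Define the trace-free symmetric operator $A_\nu$ by $\langle A_\nu v,v'\rangle=\langle A(v,v'),\nu\rangle$. Then $d\Phi(v)=(I-A_\nu)v+\nabla^\perp_v\nu$, and so
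\[
0\le\langle d\Phi(v),d\Phi(v)\rangle\le|(I-A_\nu)v|^2 .
\]
On the set $K=\{p\in U: I-A_\nu\ge0\}$, the Jacobian of $\Phi$ is therefore at most
\[
\det(I-A_\nu)\le\big(1-\tfrac1n\Tr A_\nu\big)^n=1 .
\]

By the area formula, it remains to show that every interior point $q$ of $\Sigma'$ lies in $\Phi(K)$. Lemma \ref{separation}(ii), applied to $\Sigma'$, gives $\rho_q>0$ on $\partial\Sigma$. On the other hand $\rho_q\le0$ at the point of $\Sigma$ with the same $x$-coordinate as $q$. So $\rho_q$ attains its minimum over $\Sigma$ at an interior point $p$. There $q-p$ is normal to $\Sigma$, which means $q=\Phi(p)$, and $I-A_\nu=\frac12\Hess\rho_q\ge0$, which means $p\in K$.
\end{proof}

\section{Comparison principle and gradient estimate}

\subsection{Comparison principle}

Let $\Sigma$ be a maximal graph. A \textbf{Jacobi field} is the normal part of the initial velocity of a smooth deformation $\Sigma_t$ of $\Sigma$ whose mean curvature is $O(t^2)$. We shall meet two kinds:
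\begin{itemize}
\item $V^\perp$, where $V=a+BX$ is a Killing field, that is, $a$ is a constant vector and $B$ is skew with respect to $\langle,\rangle$;
\item $w^\perp$, where $w:\overline\Omega\to\R^m$ is a smooth solution of the linearisation of $g^{ij}u_{ij}=0$.
\end{itemize}

The next lemma is a weak form of two classical formulae, the Jacobi equation and Simons' identity \cite{Simons}. Their favourable signs in the present signature are well known \cite{ChengYau,Ishihara,JostXin,SST}. We give a direct proof by support functions, in the manner of Calabi \cite{Calabi}.

\begin{lem}\label{comparison}
Let $\Sigma$ be a maximal graph, and let $h$ be either $|A|$ or the length $|\sigma|$ of a Jacobi field. If $\psi$ is smooth, $\Lap\psi\le0$, and $h\le\psi$ on $\partial\Sigma$, then $h\le\psi$ on $\Sigma$.
\end{lem}

\begin{proof}
It suffices to find, near each $p\in\Sigma^\circ$, a smooth function $f\le h$ with $f(p)=h(p)$ and $\Lap f(p)\ge0$. Indeed, by \eqref{rho} the continuous function $h-\psi+\epsilon\langle X,X\rangle$ then has no interior maximum for $\epsilon>0$, and we let $\epsilon\to0$.

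If $h(p)=0$, take $f=0$. Otherwise apply an isometry of $\R^{n,m}$ so that $p=0$ and $T_p\Sigma=\R^n$, and write $\Sigma$ near $p$ as the graph of a new function $u$. Then
\[
Du(0)=0,\qquad g^{ij}=\delta_{ij}+u_i\cdot u_j+O(|x|^4).
\]

Suppose $h=|\sigma|$. Near $p$, the deformation $\Sigma_t$ is the graph of $u+tw+O(t^2)$ for some $w$, and $\sigma=w^\perp$. At the origin, $\partial_t|_{t=0}\,g_{ij}=-u_i\cdot w_j-w_i\cdot u_j=0$. So differentiating the equation in $t$ gives $\Lap w(0)=w_{kk}(0)=0$. By \eqref{split} we can take $f=\theta\cdot w$, where $\theta=w(0)/|w(0)|$.

Suppose $h=|A|$. Rotate $\R^n$ so that $u_{11}(0)=h(0)\theta$ for a unit vector $\theta\in\R^m$. By \eqref{split},
\[
h\ge\frac{|A(\partial_1,\partial_1)|}{g_{11}}\ge\frac{|u_{11}|}{1-|u_1|^2}\ge(1+|u_1|^2)\,\theta\cdot u_{11}=:f,
\]
with equality at the origin. Applying $\partial_1^2$ to $g^{ij}u_{ij}=0$ gives $u_{11kk}=-2(u_{1i}\cdot u_{1j})u_{ij}$ at the origin, so there
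\[
\Lap f=2\,(u_{1i}\cdot u_{1j})\,\big(h\,\delta_{ij}-\theta\cdot u_{ij}\big).
\]
The first matrix is a Gram matrix, and the second is non-negative by the definition of $|A|$. Hence $\Lap f(0)\ge0$.
\end{proof}

\subsection{Boundary gradient estimate}

From now on $\Sigma$ is a maximal graph whose boundary values satisfy \eqref{acausal} and $\norm{\phi}_{C^3(\partial\Omega)}\le\kappa$. The constants $C$, and the parameters of the barriers, depend only on $n,m,\Omega,\mu,\kappa$.

To work at a point $p\in\partial\Sigma$, we translate $p$ to the origin and rotate $\R^n$ so that the inward unit normal of $\partial\Omega$ there is $E=(0,\ldots,0,1)\in\R^n$. Then $x_n=\langle X,E\rangle$, and the exterior ball condition gives
\begin{equation}\label{exterior}
x_n\ge-C|x|^2\quad\text{on }\overline\Omega .
\end{equation}
By \eqref{acausal} and Taylor's theorem, for any vector $\zeta\perp T_p\partial\Sigma$ (for instance $\zeta=E$),
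\begin{equation}\label{Taylor}
\langle X,X\rangle\ge\mu|x|^2,\qquad|\langle X,\zeta\rangle|\le C\norm{\zeta}|x|^2\qquad\text{on }\partial\Sigma .
\end{equation}
Choose an orthonormal basis $e_1,\ldots,e_n$ of $T_p\Sigma$ in which $e_n$ is the inward conormal of $\partial\Sigma$.

\begin{prop}\label{boundarygradient}
(\textbf{Boundary gradient estimate}) At every $p\in\partial\Sigma$ we have $\norm{e_i}\le C$ for $i=1,\ldots,n$.
\end{prop}

\begin{proof}
The orthonormal vectors $e_1,\ldots,e_{n-1},E$ span the graph $\Pi$ of a linear map $\R^n\to\R^m$ of norm at most $1-\mu$. So unit vectors in $\Pi$, and in the negative definite space $\Pi^\perp$, have Euclidean norm at most $C$. Since $\langle e_n,E\rangle>0$, we can write
\[
e_n=E\cosh s+\tau\sinh s,\qquad s\ge0,\quad\tau\in\Pi^\perp,\quad\langle\tau,\tau\rangle=-1,
\]
and it remains to bound $s$.

The vector $\zeta=E+\tau$ is null, bounded, and orthogonal to $T_p\partial\Sigma$. Put $q=(\xi,\eta)=-r\zeta$, with $r>0$ so small that \eqref{Taylor} gives
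\[
\rho_q=\langle X,X\rangle+2r\langle X,\zeta\rangle\ge\tfrac{\mu}{2}|x|^2\quad\text{on }\partial\Sigma .
\]
As $\xi_n=-r$ and $|\xi|\le Cr$, by \eqref{exterior} we may also arrange that $\xi\notin\Omega$. Lemma \ref{separation}(i) then gives $\rho_q\ge0$ on $\Sigma$. Our \textbf{barrier} is
\[
F=\rho_q-\epsilon\big(\exp(kx_n)-1\big),\qquad k=2n/r .
\]
On $\partial\Sigma$ we have $|x_n|\le C|x|^2$, so we can fix $\epsilon>0$ with $F\ge0$ on $\partial\Sigma$.

\textbf{Claim}: $F\ge0$ on $\Sigma$.

If not, $F$ has a negative interior minimum. At that point $x_n>0$, because $\rho_q\ge0$. Writing $Y=X-q$ and $\lambda=\epsilon k\exp(kx_n)$, the condition $\nabla F=0$ reads $2Y^\top=\lambda E^\top$. Both $\langle Y,Y\rangle$ and $\langle E,E\rangle$ are non-negative, so $|Y^\perp|\le|Y^\top|$ and $|E^\perp|\le|E^\top|$ by \eqref{split}. The Cauchy--Schwarz inequality gives
\[
r<x_n+r=\langle Y,E\rangle\le|Y^\top||E^\top|+|Y^\perp||E^\perp|\le2|Y^\top||E^\top|=\lambda|E^\top|^2 .
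\]
Since $x_n$ is harmonic with gradient $E^\top$, we find
\[
\Lap F=2n-k\lambda|E^\top|^2<2n-kr=0,
\]
which is impossible at a minimum. This proves the Claim.

Now $F(p)=0$, so at $p$
\[
0\le dF(e_n)=2r\langle\zeta,e_n\rangle-\epsilon k\langle E,e_n\rangle=2r\exp(-s)-\epsilon k\cosh s .
\]
Hence $\cosh s\le2r/(\epsilon k)$.
\end{proof}

\subsection{Uniform ellipticity}

\begin{prop}\label{elliptic}
(\textbf{Uniform ellipticity}) At every point of $\Sigma$,
\[
|a^\perp|\le C\norm{a}\quad\forall a\in\R^{n,m},\qquad(\delta_{ij})\le(g^{ij})\le C(\delta_{ij}).
\]
\end{prop}

\begin{proof}
On $\partial\Sigma$, Proposition \ref{boundarygradient} gives $|a^\perp|^2=\sum_i\langle a,e_i\rangle^2-\langle a,a\rangle\le C\norm{a}^2$. As $a^\perp$ is a Jacobi field, Lemma \ref{comparison} with constant $\psi$ extends this bound to $\Sigma$. For $a\in\R^n$ we have $g^{ij}a_ia_j=|a^\top|^2=|a|^2+|a^\perp|^2$, which gives the second assertion.
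\end{proof}

\section{$C^2$-estimate and solution of the Dirichlet problem}

\subsection{$C^2$-estimate}

Caffarelli, Nirenberg and Spruck \cite{CNS} bound mixed second derivatives at the boundary by differentiating the equation along an infinitesimal rigid motion adapted to $\partial\Omega$. We use the same device with a rigid motion of the ambient space adapted to $\partial\Sigma$; see \cite{Ivochkina} for related arguments for scalar curvature equations. Lemma \ref{comparison} makes it work for our system.

\begin{prop}\label{C2}
(\textbf{Global $C^2$-estimate}) We have $\norm{u}_{C^2(\overline\Omega)}\le C$.
\end{prop}

\begin{proof}
Fix $p\in\partial\Sigma$, normalised as above. By \eqref{exterior} we can choose $r>0$ with $|x+rE|^2\ge r^2+\frac12|x|^2$ on $\overline\Omega$. Consider the usual exterior ball barrier
\[
\psi=r^{-N}-|x+rE|^{-N},\qquad\text{so that}\quad C^{-1}|x|^2\le\psi\le C|x|\ \text{ on }\overline\Omega .
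\]
By Proposition \ref{elliptic}, for a large fixed $N$,
\[
\Lap\psi=g^{ij}\psi_{ij}\le N|x+rE|^{-N-2}\Big(\sum_ig^{ii}-N-2\Big)\le0 .
\]

Let $v$ be one of $e_1,\ldots,e_{n-1}$, and let $T$ be the vector field on $\partial\Sigma$ obtained by projecting $v$ orthogonally onto the tangent spaces of $\partial\Sigma$. Its $C^2$-norm is bounded in terms of the data. The field $T-v$ is orthogonal to $\partial\Sigma$ and vanishes at $p$. Hence the derivatives $T_i=D_{e_i}T(p)$, for $i<n$, are orthogonal to $T_p\partial\Sigma$. Define a Killing field by
\[
V=v+BX,\qquad Bz=\sum_{i<n}\big(\langle z,e_i\rangle T_i-\langle z,T_i\rangle e_i\big).
\]
Then $V(p)=T(p)$ and $Be_i=T_i$ for $i<n$, so Taylor's theorem gives $\norm{V-T}\le C|x|^2$ on $\partial\Sigma$. Since $T$ is tangent to $\Sigma$, Proposition \ref{elliptic} shows that the Jacobi field $\sigma=V^\perp$ satisfies $|\sigma|\le C|x|^2\le C\psi$ on $\partial\Sigma$. By Lemma \ref{comparison},
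\[
|\sigma|\le C\psi\le C|x|\quad\text{on }\Sigma .
\]
Therefore $|\nabla^\perp_{e_j}\sigma|\le C$ at $p$ for every $j\le n$. But at $p$
\[
\nabla^\perp_{e_j}\sigma=\big(D_{e_j}(V-V^\top)\big)^\perp=(Be_j)^\perp-A(e_j,v),
\]
and $(Be_j)^\perp$ is bounded. So $|A(e_j,e_i)|\le C$ whenever $i<n$. The remaining component is $A(e_n,e_n)=-\sum_{i<n}A(e_i,e_i)$.

We have shown that $|A|\le C$ on $\partial\Sigma$, and Lemma \ref{comparison} gives $|A|\le C$ on $\Sigma$. For any unit vector $z\in\R^n$, \eqref{split} now yields
\[
|u_{ij}z_iz_j|\le|A|\,g_{ij}z_iz_j\le C .
\]
The lower order bounds follow from the spacelike condition and the boundary values.
\end{proof}

\subsection{Continuity method}\label{continuity}

We use the following \textbf{Schauder theory} for scalar equations \cite[Theorems 3.7, 6.6, 6.14 and 6.19]{GilbargTrudinger}. Let $0<\alpha<1$, and let $a^{ij}\in C^{0,\alpha}(\overline\Omega)$ be uniformly elliptic. Then
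\[
w\mapsto(a^{ij}w_{ij},\,w|_{\partial\Omega}),\qquad C^{2,\alpha}(\overline\Omega)\to C^{0,\alpha}(\overline\Omega)\times C^{2,\alpha}(\partial\Omega)
\]
is an isomorphism. The norm of its inverse is bounded in terms of $\Omega$, $\alpha$, the ellipticity constant and $\norm{a^{ij}}_{C^{0,\alpha}}$. If moreover $a^{ij}$ and $a^{ij}w_{ij}$ lie in $C^{l,\alpha}(\overline\Omega)$ and $w|_{\partial\Omega}$ is smooth, then $w\in C^{l+2,\alpha}(\overline\Omega)$.

Together with Theorem \ref{volume}, the next statement completes the proof of Theorem \ref{main}.

\begin{thm}
(\textbf{Existence and uniqueness}) For smooth acausal $\phi$, the problem \eqref{Dirichlet} has exactly one smooth spacelike solution.
\end{thm}

\begin{proof}
Fix $0<\alpha<\beta<1$. Let $\mathcal S$ be the set of pairs $(t,u)\in[0,1]\times C^{2,\alpha}(\overline\Omega,\R^m)$ such that $u$ is a spacelike solution of \eqref{Dirichlet} with boundary values $t\phi$. Every such $u$ is smooth, by repeated application of Schauder theory to its components.

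The set $\mathcal S$ is \textbf{compact}. Indeed, the same $\mu$ and $\kappa$ serve for all $t\phi$. By Propositions \ref{elliptic} and \ref{C2}, the coefficients $g^{ij}$ are uniformly elliptic and bounded in $C^1$, so the solutions are bounded in $C^{2,\beta}$. Any sequence in $\mathcal S$ thus has a subsequence converging in $[0,1]\times C^{2,\alpha}$, and the limit is spacelike by Proposition \ref{elliptic}.

The projection $\mathcal S\to[0,1]$ is a \textbf{local homeomorphism}. To see this, consider the linearised operator at a point of $\mathcal S$,
\[
\mathcal Lw=g^{ij}w_{ij}+2g^{ik}g^{jl}(u_k\cdot w_l)\,u_{ij}.
\]
The last term is of first order in $w$. So $w\mapsto(\mathcal Lw,w|_{\partial\Omega})$ is a compact perturbation of an isomorphism, and has index zero. If $w$ lies in its kernel, then $w$ is smooth by Schauder theory, and $w^\perp$ is a Jacobi field vanishing on $\partial\Sigma$. Lemma \ref{comparison} with $\psi=0$ gives $w^\perp=0$, so $w=0$ by \eqref{split}. The linearisation is therefore invertible, and the implicit function theorem applies.

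These two properties imply that the number of points of $\mathcal S$ over $t$ is finite and locally constant, hence independent of $t$. For $t=0$ the components of a solution are harmonic on its graph and vanish on the boundary, so $u=0$ is the only solution. There is therefore exactly one solution for $t=1$.
\end{proof}

\end{document}
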